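# The Manifold Dimension of a Causal Set: a consistent estimator for globally hyperbolic spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the high-density statistics of the small sub-intervals of a causal set sprinkled into an arbitrary smooth globally hyperbolic spacetime. Twice the number of links, divided by the number of three-element intervals, converges to the manifold dimension. The rounded ratio is wrong with probability at most $2\exp(-N^{1/6})$ once the number $N$ of elements is large. Strong curvature and caustics are allowed, and the limit is unchanged by random coarse-graining. Above 1+1 dimensions, a typical small sub-interval samples a plane wave, and the statistics are Minkowskian only when the curvature is constant. As a result, the Myrheim-Meyer dimension of small sub-intervals has a bias that persists at infinite density. Under the null energy condition this bias is upward.

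## I. Introduction

The causal set program rests on the hypothesis that spacetime is fundamentally a locally finite partial order, whose relations record causal precedence and whose cardinality records volume [1]. The first number needed to compare such an order with a Lorentzian manifold is the dimension of the manifold. Even recent procedures for reconstructing curvature take it as an input [2].

The classical estimators, the Myrheim-Meyer dimension [3,4] and the midpoint-scaling dimension [5], are calibrated in Minkowski space. Reid [6] proposed to carry them into curved spacetime by averaging them over the sub-intervals of each small size, on the expectation that these are nearly Minkowskian. He supported this *local Minkowski dimension* with simulations in conformally flat spacetimes and left generic curvature open.

Later work has been mostly flat or perturbative. Roy, Sinha and Surya [7] built an estimator from chains that removes the first curvature correction in a diamond already known to be small. Kambor and X [8] refined it, and remarked that no general estimator was known. Glaser and Surya [9] computed the mean abundances of intervals in a flat diamond and used them to recognize flat regions. Their formula gives the limit $2/d$ for the ratio of three-element intervals to links, as is also noted in [10]. Machet and Wang [11] found first-order curvature corrections to the abundances.

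An interval with few elements need not be short, since it can stretch along a null geodesic. The effect of such intervals on link statistics in flat space is discussed in [12]. Belenchia, Benincasa and Dowker [13] related the volume of such an interval to the Penrose limit [14], in four dimensions and assuming that there are no caustics.

I build on these ideas to obtain three results, none of them perturbative.

1. The flat-space abundance ratios of [9] hold in every globally hyperbolic spacetime, and in a single sprinkling. This gives a consistent dimension estimator (Theorem 1 and Corollary 2).
2. The internal order of small sub-intervals also has a limit law. Above two dimensions it is Minkowskian exactly for constant curvature, and it obeys a sharp inequality under the null energy condition (Theorems 1 and 3).
3. Averaging flat estimators over small sub-intervals can fail completely, even in conformally flat spacetimes (Theorem 4).

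Section II develops the geometry of intervals of small volume, and Section III describes the estimators. Section IV states and proves the theorems. No simulations are used.

## II. Theory

### A. Random sprinklings

Let $(M,g)$ be a smooth globally hyperbolic spacetime of dimension $d\ge2$ and signature $(-,+,\dots,+)$. Write $\preceq$ for its causal order and $J(x,y)=J^+(x)\cap J^-(y)$. Let $K\subset M$ be compact and causally convex, and let it be the closure of its nonempty, connected interior. A causal diamond of any size is an example. Let $\mu$ be the volume measure on $K$, normalized to one, and put $V(x,y)=\mu(J(x,y))$.

A *sprinkling* consists of $N$ independent points $z_1,\dots,z_N$ of law $\mu$, ordered by $\preceq$. A Poisson sprinkling reduces to this case by conditioning on $N$. Retaining a uniformly random subset of $N'$ elements, which is a coarse-graining, gives exactly a sprinkling of $N'$ points.

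Write $M=\mathbb R\times\Sigma$, with $t$ a smooth temporal function and $\partial_t$ future timelike [15]. Points are written $y=(t,\mathbf y)$. Fix a Riemannian metric on $\Sigma$, so that $d\mu=\varrho\,dt\,d\mathbf y$ on $K$ with $\varrho$ smooth and positive. Norms of vectors are Euclidean norms in an orthonormal frame adapted to $\partial_t$. The letters $c,C$ denote positive constants that may depend on $K$.

I use standard causality theory [16,17]. In particular, the relation $\preceq$ is closed, related points are joined by a causal geodesic, and no inextendible causal curve stays in a compact set. The initial vectors of causal geodesics $[0,1]\to K$ therefore form a compact set, and the speed along any one such geodesic varies by at most a fixed factor.

Each $t$-line that meets $K$ does so in a closed interval, whose inner points are interior to $K$. Hence $\mu(\partial K)=0$.

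### B. Intervals of small volume

Let $\sigma$ denote Synge's world function, half the signed squared geodesic distance.

**Lemma 1.** *Let $\xi,\zeta$ be future causal vectors at $z\in K$ such that $x=\exp_z(-\xi)$ and $y=\exp_z\zeta$ lie in $K$. Then $V(x,y)\ge c\,|g(\xi,\zeta)|^{d/2}$.*

*Proof.* Shrinking both vectors by a fixed factor, we may work in a small convex normal neighbourhood. For small $\alpha,\beta\in T_zM$ put
$$E(\alpha,\beta)=2\sigma(\exp_z\alpha,\exp_z\beta)-g(\alpha-\beta,\alpha-\beta).$$
Both $E$ and $\partial_\alpha E$ vanish at $\alpha=0$, so $|\partial_\beta^2E|\le C|\alpha|^2$. By the Gauss lemma, $E$ and $\partial_\beta E$ vanish when $\beta$ is a multiple of $\alpha$. Taylor expansion about the Euclidean projection of $\beta$ on the line of $\alpha$ gives $|E|\le C|\alpha\wedge\beta|^2$.

For spatial vectors with $|\mathbf p|,|\mathbf q|\le1$ we have $|\mathbf p-\mathbf q|^2\le2(1-\mathbf p\cdot\mathbf q)$. So causal vectors satisfy $|\alpha\wedge\beta|^2\le C|\alpha||\beta||g(\alpha,\beta)|$. Thus, uniformly in the base point,
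$$|E(\alpha,\beta)|\le\tfrac18|g(\alpha,\beta)|\qquad\text{for small causal }\alpha,\beta. \tag{1}$$
Applied to $(-\xi,\zeta)$, this gives $\tau^2:=-2\sigma(x,y)\ge|g(\xi,\zeta)|$. We may assume $\tau>0$.

Write $y=\exp_x\beta$, and let $\alpha$ range over the flat diamond from $0$ to $\beta/2$ in $T_xM$. Then $-g(\beta-\alpha,\beta-\alpha)\ge\tau^2/4$ and $|g(\alpha,\beta)|\le\tau^2/2$. By (1), $\sigma(\exp_x\alpha,y)<0$ throughout this connected set, so its image lies in $J(x,y)$. The image has volume at least $c\tau^d$. ∎

For $x\preceq y$ in $K$, let $y_0=(f_x(\mathbf y),\mathbf y)$ be the earliest point of $J^+(x)$ on the $t$-line through $y$. Write $y=y_\varepsilon:=(f_x(\mathbf y)+\varepsilon,\mathbf y)$, and call $\varepsilon$ the *depth* of $y$. The point $y_0$ lies in $K\cap\partial J^+(x)$, so $y_0=\exp_x\xi$ with $\xi$ null or zero. We have
$$V(x,y_\varepsilon)\ge c\,[\varepsilon(|\xi|+\varepsilon)]^{d/2},\qquad |\xi|\ge c\operatorname{dist}(\mathbf x,\mathbf y). \tag{2}$$
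Indeed, for small $\varepsilon$ the geodesic from $y_0$ to $y_\varepsilon$ has initial vector $\varepsilon\partial_t+O(\varepsilon^2)$. Apply Lemma 1 once at $y_0$ and once at the midpoint of that geodesic. Larger depths follow by monotonicity, because $\varepsilon$ is bounded.

Define $h(s)=s^{2/d}$ for $d\ge3$, and $h(s)=s\log(1/s)$ for $d=2$.

**Lemma 2.** *For $z\in K$ and $0<s\le1/2$,*
$$\mu\{y\succeq z:V(z,y)\le s\}\le Ch(s), \tag{3}$$
*and likewise toward the past. If $d\ge3$, then*
$$(\mu\otimes\mu)\{(x,y):x\preceq z\preceq y,\ V(x,y)\le s\}\le Cs^{1+2/d}. \tag{4}$$

*Proof.* By (2), the depth in (3) is at most $C\min\{s^{1/d},s^{2/d}/\operatorname{dist}(\mathbf z,\mathbf y)\}$. Integrating over $\mathbf y$, which has $d-1$ components, gives (3).

For (4), describe $y$ by its depth and by $y_0=\exp_z(b(1,\mathbf n))$, with $\mathbf n\in S^{d-2}$. Describe $x$ in the time-reversed way, with $x_0=\exp_z(-a(1,\mathbf n'))$. The Jacobians of $(b,\mathbf n)\mapsto\mathbf y$ and $(a,\mathbf n')\mapsto\mathbf x$ are at most $Cb^{d-2}$ and $Ca^{d-2}$. By (2), the two depths are at most $Cs^{2/d}/b$ and $Cs^{2/d}/a$. Lemma 1, applied to $x_0,z,y_0$, gives $ab|\mathbf n-\mathbf n'|^2\le Cs^{2/d}$. The measure in (4) is therefore at most
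$$C\int_0^C\!\!\int_0^C(ab)^{d-3}s^{4/d}\Big(\frac{s^{2/d}}{ab}\Big)^{(d-2)/2}da\,db\le Cs^{1+2/d}.\qquad∎$$

### C. Null geodesics and plane waves

In this subsection $d\ge3$ and $k=d-2$. Call a null geodesic segment *regular* if it is the only causal curve between its ends and contains no pair of conjugate points. Let $\mathcal G$ be the set of pairs $(x,\mathbf y)$ for which $x$ and $y_0$ lie in $K$.

**Lemma 3.** *For almost every $(x,\mathbf y)\in\mathcal G$, the point $y_0$ is interior to $K$ and is joined to $x$ by a regular segment.*

*Proof.* Fix $\mathbf y$. Its $t$-line contains at most two points $p$ of $\partial K$, and $y_0=p$ forces $x$ into the set $\partial J^-(p)$ of measure zero. This proves the first assertion.

Now fix $x$. The achronal boundary $\partial J^+(x)$ is the graph of the locally Lipschitz function $f_x$, so it has a tangent hyperplane over almost every $\mathbf y$. That hyperplane contains no timelike vector, and so contains at most one null direction. Every causal curve from $x$ to $y_0$ is a null geodesic lying in the graph. Hence there is only one such curve.

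If $y_0=\exp_x\xi$ is conjugate to $x$, the Gauss lemma shows that the kernel of $d\exp_x$ at $\xi$ is tangent to the null cone. Then $\mathbf y$ is a critical value of the map from that cone to $\Sigma$ given by $\exp_x$ followed by projection. These values have measure zero by Sard's theorem. Any other conjugate pair on the segment would put $y_0$ in $I^+(x)$. ∎

Parametrize a regular segment $\gamma:[0,L]\to K$ from $x$ to $y_0$ affinely, with $g(\dot\gamma(L),\partial_t)=-1$. Complete $\dot\gamma$ to a parallel null frame $(\dot\gamma,e_-,e_1,\dots,e_k)$ with $g(\dot\gamma,e_-)=-1$. The *tidal matrix* $R_{ij}(u)=g(R(e_i,\dot\gamma)\dot\gamma,e_j)$ has trace $\mathrm{Ric}(\dot\gamma,\dot\gamma)$. The transverse Jacobi equation is $\ddot X+RX=0$.

Let $A$ and $B$ be its matrix solutions with $A(0)=0$, $\dot A(0)=I$ and $B(L)=0$, $\dot B(L)=-I$. The matrices $P=\dot AA^{-1}$ and $Q=-\dot BB^{-1}$ are symmetric. Put
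$$S_{u_1u_2}(X_1,X_2)=\frac12\int_{u_1}^{u_2}\big(|\dot X|^2-X\cdot RX\big)\,du,$$
evaluated on the Jacobi field with end values $X_1,X_2$. In particular, $S_{0u}(0,X)=\frac12X\cdot PX$ and $S_{uL}(X,0)=\frac12X\cdot QX$. Because there are no conjugate points, Jacobi fields uniquely minimize this action, and $P+Q$ is positive definite.

Define
$$\Delta_\gamma=\{(u,v,X):0<u<L,\ \tfrac12X\cdot P(u)X<v<1-\tfrac12X\cdot Q(u)X\}.$$
Give it Lebesgue measure, and let point 1 precede point 2 when $u_1<u_2$ and $v_2-v_1>S_{u_1u_2}(X_1,X_2)$. This is a causal diamond in the plane wave $-2\,du\,dv-X\cdot RX\,du^2+dX^2$, the Penrose limit along $\gamma$ [14]. Set $W(\gamma)=|\Delta_\gamma|/\mathrm{vol}(K)$.

Let $\omega$ be an isomorphism type of partial orders on $m$ elements. Write $\pi_{xy}(\omega)$, $\pi_\gamma(\omega)$ and $\pi^\flat(\omega)$ for the probability that $m$ independent uniform points have type $\omega$ in $J(x,y)$, in $\Delta_\gamma$, and in a $d$-dimensional Minkowski diamond, respectively. If $R\equiv0$, then $\pi_\gamma=\pi^\flat$.

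**Lemma 4.** *If $\gamma$ is regular and $y_0$ is interior to $K$, then as $\varepsilon\downarrow0$,*
$$\varepsilon^{-d/2}V(x,y_\varepsilon)\to W(\gamma),\qquad \pi_{xy_\varepsilon}(\omega)\to\pi_\gamma(\omega).$$

*Proof.* Since $\gamma$ is the only causal curve between its ends, $J(x,y_\varepsilon)$ shrinks to $\gamma$. For the same reason, if related pairs converge to $(\gamma(u_1),\gamma(u_2))$, the causal geodesics joining them converge to the corresponding piece of $\gamma$. The absence of conjugate points gives a smooth branch of $\sigma$ near these pairs. For $u_1<u_2$, nearby points are thus related exactly when $\sigma\le0$.

Use the Fermi coordinates $(u,v,X)\mapsto\exp_{\gamma(u)}(ve_-+X^ie_i)$. Their volume density is one on $\gamma$. The first and second variation formulas give, uniformly for $u_2-u_1\ge\delta>0$,
$$\frac{\sigma(p_1,p_2)}{u_2-u_1}=-(v_2-v_1)+S_{u_1u_2}(X_1,X_2)+o\Big(\sum_i(|v_i|+|X_i|^2)\Big). \tag{5}$$
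The point $y_\varepsilon$ has $u=L+O(\varepsilon)$, $v=\varepsilon+O(\varepsilon^2)$ and $X=O(\varepsilon)$. For $\delta\le u\le L-\delta$, membership in $J(x,y_\varepsilon)$ therefore reads
$$\tfrac12X\cdot PX\le v\le\varepsilon-\tfrac12X\cdot QX,$$
up to errors $o(\varepsilon+|v|+|X|^2)$. Since $P+Q>0$, this forces $|v|+|X|^2\le C_\delta\,\varepsilon$.

Divide $v$ by $\varepsilon$ and $X$ by $\sqrt\varepsilon$, which divides volumes by $\varepsilon^{d/2}$. The indicator of this middle part then has bounded support and converges almost everywhere to that of the corresponding part of $\Delta_\gamma$. By (5), the order relation converges for almost every pair.

It remains to bound the two ends. In normal coordinates $(u,v,X)$ at $x$, based on the same frame, points of $J^+(x)$ near $x$ satisfy $u,v\ge0$ and $|X|^2\le2uv$. On the $u$-axis, $\sigma(\cdot,y_0)$ vanishes and, by the Gauss lemma, has differential $(L-u)\,dv$. Hence
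$$\sigma(p,y_\varepsilon)=(L-u)v+O(v^2+|X|^2+\varepsilon).$$
For $u\le2\delta$, with $\delta$ small, the condition $\sigma\le0$ gives $v\le C\varepsilon$. This end thus has volume at most $C\delta\varepsilon^{d/2}$, with $C$ independent of $\delta$. The same computation in normal coordinates centred at $y_\varepsilon$ treats the other end.

Letting $\varepsilon\to0$ and then $\delta\to0$ proves both limits. ∎

By (2) and Lemma 4, $W(\gamma)^{-2/d}\le C/\operatorname{dist}(\mathbf x,\mathbf y)$, which is integrable for $d\ge3$. We may therefore define a probability measure on regular segments by
$$d\nu=\Lambda^{-1}\varrho(y_0)\,W(\gamma)^{-2/d}\,d\mu(x)\,d\mathbf y\quad\text{on }\mathcal G, \tag{6}$$
where $0<\Lambda<\infty$ is the normalizing constant. Put $\bar\pi=\int\pi_\gamma\,d\nu$. For $d=2$, set instead $\Lambda=1$ and $\bar\pi=\pi^\flat$.

## III. Dimension Estimators

The *interior* of a sub-interval of a causal set consists of the elements strictly between its two ends. Let $N_\omega$ count the sub-intervals whose interior has type $\omega$, and let $N_m$ count those whose interior has $m$ elements. Thus $N_0$ counts links and $N_1$ counts three-element intervals. The estimator proposed here is
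$$\hat d=\frac{2N_0}{N_1}. \tag{7}$$
It uses only the order and has no adjustable scale.

The Myrheim-Meyer dimension rests on the probability that two uniform points of a Minkowski diamond are related [3,4],
$$r_d=\frac{\Gamma(d+1)\Gamma(d/2)}{2\Gamma(3d/2)}.$$
This decreases strictly from $1$ to $0$ as the real variable $d$ runs over $[1,\infty)$. For example, $r_3=8/35$ and $r_4=1/10$. A closed interval with $n$ elements and $S_2$ relations is assigned the dimension $d_{MM}$ that solves $r_{d_{MM}}=2S_2/n^2$. Reid's test compares the average of $d_{MM}$ over $n$-element sub-intervals with its Minkowski counterpart, for $3\le n\le100$.

To analyze that test for $d\ge3$, we need the probability $r(\gamma)$ that two uniform points of $\Delta_\gamma$ are related. Let $D(u_1,u_2)$ be the determinant at $u_2$ of the Jacobi matrix that vanishes at $u_1$ with derivative $I$. Put
$$a(u)=D(0,u)^{1/k},\qquad b(u)=D(u,L)^{1/k},\qquad\theta=\log\frac ab,\qquad c_d=\frac{\Gamma(d/2+1)^2}{\Gamma(d+1)}.$$

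**Lemma 5.** *The coordinate $u$ of a uniform point of $\Delta_\gamma$ has density proportional to $(ab)^{k/2}$. Given their coordinates $u_1<u_2$, two such points are related with probability*
$$c_d\left[\frac{D(0,L)D(u_1,u_2)}{D(0,u_2)D(u_1,L)}\right]^{1/2}\le c_d\big(1-e^{-[\theta(u_2)-\theta(u_1)]}\big)^{k/2}. \tag{8}$$
*Equality holds if $R\equiv0$. The function $\theta$ increases from $-\infty$ to $\infty$, with $\dot\theta>0$.*

*Proof.* The Wronskian $Z=B^T\dot A-\dot B^TA$ is constant, and equals both $A(L)$ and $B(0)^T$. Applying this to subsegments shows that $\det B(u)=D(u,L)$. Hence $\dot\theta=\operatorname{tr}(P+Q)/k>0$, and the limits of $\theta$ follow from $a(0)=b(L)=0$. Since $P+Q=B^{-T}ZA^{-1}$,
$$\det(P+Q)(u)=\frac{D(0,L)}{D(0,u)D(u,L)}. \tag{9}$$

For a positive definite $l\times l$ matrix $H$,
$$\int_{\mathbb R^l}\frac{(1-\frac12X\cdot HX)_+^j}{j!}\,dX=\frac{(2\pi)^{l/2}}{\Gamma(l/2+j+1)\sqrt{\det H}}. \tag{10}$$
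With $j=1$ and $H=P+Q$, this is the volume of a slice of constant $u$. That gives the density of $u$.

The volume of related pairs in the slices at $u_1$ and $u_2$ is (10) with $j=2$, $l=2k$, and the quadratic form
$$\tfrac12X_1\cdot P(u_1)X_1+S_{u_1u_2}(X_1,X_2)+\tfrac12X_2\cdot Q(u_2)X_2.$$
Let $\tilde Q$ be the analogue of $Q$ for the segment ending at $u_2$. The first diagonal block of this form is $(P+\tilde Q)(u_1)$. Minimizing over $X_1$ shows that its Schur complement is $(P+Q)(u_2)$. By (9), the full determinant is
$$\frac{D(0,L)}{D(0,u_1)D(u_1,u_2)D(u_2,L)}.$$
Dividing the pair volume by the two slice volumes gives the left side of (8).

The minimizing property of Jacobi fields gives $(\tilde Q-Q)(u_1)\ge0$. The same Wronskian calculation gives
$$\det(\tilde Q-Q)(u_1)=\frac{D(u_2,L)}{D(u_1,u_2)D(u_1,L)}.$$
Apply Minkowski's inequality $\det(H_1+H_2)^{1/k}\ge\det H_1^{1/k}+\det H_2^{1/k}$ to $H_1=P+Q$ and $H_2=\tilde Q-Q$ at $u_1$. Clearing denominators yields
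$$a(u_2)b(u_1)\ge[D(0,L)D(u_1,u_2)]^{1/k}+a(u_1)b(u_2),$$
which is the inequality in (8). For $R\equiv0$ we have $D(u_1,u_2)=(u_2-u_1)^k$, and equality holds. ∎

## IV. Results

Put $\kappa_N=N^2h(1/N)$. This is $N^{2-2/d}$ for $d\ge3$ and $N\log N$ for $d=2$.

**Theorem 1.** *Let $\omega$ be an order type on $m\ge0$ elements and let $\eta>0$. For all sufficiently large $N$,*
$$\Pr\left(\left|\frac{N_\omega}{\kappa_N}-\frac{2\Lambda}{d}\,\frac{\Gamma(m+2/d)}{m!}\,\bar\pi(\omega)\right|>\eta\right)\le e^{-N^{1/6}}. \tag{11}$$

By the Borel-Cantelli lemma the convergence is almost sure. In particular, $N_\omega/N_m\to\bar\pi(\omega)$. Summing over types, and noting that $\Lambda$ cancels in ratios, gives the following.

**Corollary 2.** *For every $(M,g)$ and $K$ as in Section II, almost surely,*
$$\frac{N_m}{N_0}\to\frac{\Gamma(m+2/d)}{\Gamma(2/d)\,m!},\qquad\hat d\to d.$$
*For all sufficiently large $N$, the integer nearest to $\hat d$ equals $d$ with probability at least $1-2e^{-N^{1/6}}$.*

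The geometry enters these counts only through one common factor. Nearest-neighbour estimators of Riemannian dimension exploit a similar cancellation of the sampling density [18].

To prove Theorem 1, define
$$F(s)=\iint_{x\prec y,\ V(x,y)\le s}\pi_{xy}(\omega)\,d\mu(x)\,d\mu(y).$$
By (3), $F(s)\le Ch(s)$ for $s\le1/2$. The next two subsections show that
$$F(s)/h(s)\to\Lambda\bar\pi(\omega)\qquad(s\downarrow0). \tag{12}$$

### A. 1+1 dimensions

Fix $x$ in the interior of $K$. Choose null coordinates $(u,v)$ centred at $x$ in which the density of $\mu$ at $x$ is one. On a small box $[0,\delta]^2$ the causal order is the product order and the density is $1+O(\delta)$. For $y$ in this box we therefore have $V(x,y)=(1+O(\delta))uv$ and $\pi_{xy}=\pi^\flat+O(\delta)$.

The part of the box where $uv\le s$ has area $s\log(1/s)+O_\delta(s)$. By (2), the points $y\succeq x$ outside the box with $V(x,y)\le s$ have depth $O_\delta(s)$, and hence measure $O_\delta(s)$.

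Divide the integral over $y$ by $s\log(1/s)$, and let $s\to0$ and then $\delta\to0$. The limit is $\pi^\flat(\omega)$. The bound (3) allows integration over $x$ by dominated convergence, which proves (12).

### B. 2+1 and higher dimensions

Write $y=y_\varepsilon$ with $\varepsilon=s^{2/d}q$. Then
$$s^{-2/d}F(s)=\int_{\mathcal G}d\mu(x)\,d\mathbf y\int_0^\infty dq\;\varrho(y_\varepsilon)\,\mathbf 1\{y_\varepsilon\in K,\ V(x,y_\varepsilon)\le s\}\,\pi_{xy_\varepsilon}(\omega).$$
By Lemmas 3 and 4, the integrand converges almost everywhere to
$$\varrho(y_0)\,\mathbf 1\{q\le W(\gamma)^{-2/d}\}\,\pi_\gamma(\omega).$$
By (2), it is bounded by the integrable function $C\,\mathbf 1\{q\le C/\operatorname{dist}(\mathbf x,\mathbf y)\}$. Dominated convergence and (6) give (12). The bound (2) holds at caustics as well, so they need no separate treatment.

### C. Counts in a single sprinkling

Conditioning on the two ends of an interval gives
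$$\langle N_\omega\rangle=N(N-1)\int_0^1\binom{N-2}{m}s^m(1-s)^{N-2-m}\,dF(s).$$
Integrate by parts and put $s=\lambda/N$. By (12), $F(\lambda/N)/h(1/N)\to\Lambda\bar\pi(\omega)\lambda^{2/d}$, and this ratio is at most $C(1+\lambda)$. The $\lambda$-derivative of the binomial factor converges to that of $\lambda^me^{-\lambda}/m!$, and is bounded by $C(1+\lambda)^me^{-\lambda/2}$. Therefore
$$\frac{\langle N_\omega\rangle}{\kappa_N}\to-\Lambda\bar\pi(\omega)\int_0^\infty\lambda^{2/d}\frac{d}{d\lambda}\frac{\lambda^me^{-\lambda}}{m!}\,d\lambda=\frac{2\Lambda}{d}\frac{\Gamma(m+2/d)}{m!}\bar\pi(\omega). \tag{13}$$

For the fluctuations, now fix $\lambda=N^{1/5}$ and $s=\lambda/N$. Let $\tilde N$ count only those intervals of type $\omega$ whose ends have $V\le s$. For large $N$,
$$\Pr(\tilde N\ne N_\omega)\le N^2\Pr(\mathrm{Bin}(N-2,s)\le m)\le e^{-\lambda/2}. \tag{14}$$
Both counts are at most $N^2$, so their means differ by $o(1)$.

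Deleting $z_1$ changes $\tilde N$ by at most the number $Y$ of pairs $i\ne j$ with $z_i\preceq z_1\preceq z_j$ and $V(z_i,z_j)\le s$. To bound $Y$, I use the following Chernoff bound. A sum of independent variables with values in $[0,\beta]$ exceeds twice its mean by more than $\lambda\beta$ with probability at most $2^{-\lambda}$. This follows from the inequality $2^x\le1+x$ on $[0,1]$ and Markov's inequality.

Condition on $z_1=z$. By (3), at most $CNh(s)$ elements are related to $z$ by an interval of volume at most $s$, except with probability $2^{-\lambda}$. For $d=2$ this already gives $Y\le C\lambda^2\log^2N$.

For $d\ge3$, put $q(x)=\mu\{y\succeq z:V(x,y)\le s\}$ if $x\preceq z$, and $q(x)=0$ otherwise. Lemma 2 gives $q\le Cs^{2/d}$ and $\int q\,d\mu\le Cs^{1+2/d}$. Hence $\sum_{i>1}q(z_i)\le C\lambda s^{2/d}$, except with probability $2^{-\lambda}$. Given also $z_i$, the number of its partners $j\neq1$ is at most $2Nq(z_i)+\lambda$, with the same exceptional probability. Only the at most $CNs^{2/d}$ elements counted above can have partners. Summing gives $Y\le C\lambda Ns^{2/d}$.

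In every dimension, therefore,
$$Y\le Y_0:=C\lambda^2N^{1-2/d}\log^2N$$
outside an event of probability $(N+2)2^{-\lambda}$. Take $p=N^{1/6}$. Since $Y\le N^2$ and $\lambda/p=N^{1/30}$, we get $\|Y\|_p\le2Y_0$ for large $N$.

Reveal the points one at a time. The count with $z_i$ deleted does not depend on $z_i$, so the martingale increments $\mathsf d_i$ of $\tilde N$ satisfy $\|\mathsf d_i\|_p\le2\|Y\|_p$. Rio's inequality [19] states that $\|\sum\mathsf d_i\|_p^2\le(p-1)\sum\|\mathsf d_i\|_p^2$ for martingale increments and $p\ge2$. It gives
$$\|\tilde N-\langle\tilde N\rangle\|_p\le4\sqrt{pN}\,Y_0\le C\kappa_NN^{-1/60}\log^2N.$$
By Markov's inequality, a deviation larger than $\eta\kappa_N/2$ has probability at most $e^{-2p}$ for large $N$. Together with (13) and (14), this proves Theorem 1. ∎

### D. The bias of the local Minkowski dimension

By Theorem 1, Reid's average over $n$-element sub-intervals converges to a number $\bar d(n)$, the mean of $d_{MM}$ when the interior has law $\bar\pi$. In 1+1 dimensions $\bar\pi=\pi^\flat$, so his expectation is correct for every metric.

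For $d\ge3$, put $\bar r=\int r(\gamma)\,d\nu$. This is the limiting fraction of four-element intervals that are chains. It is also the limiting mean fraction of related interior pairs in sub-intervals of any fixed size $n\ge4$.

**Theorem 3.** *Let $d\ge3$.*

*(a) Suppose that $\mathrm{Ric}(\ell,\ell)\ge0$ for all null vectors $\ell$ on $K$. Then $\bar r\le r_d$, with equality if and only if $K$ has constant curvature. If the curvature is not constant, then $\bar d(4)$ exceeds its Minkowski value and $\liminf_{n\to\infty}\bar d(n)>d$.*

*(b) With no energy condition, $\bar\pi=\pi^\flat$ on interiors of four elements if and only if $K$ has constant curvature. In that case $\bar\pi=\pi^\flat$ on interiors of every size.*

Part (a) applies, for example, to every vacuum region with nonzero Weyl curvature. It rests on a comparison along a single geodesic. The argument is a one-dimensional isoperimetric comparison in the style of Milman [20], where a negative power of $\cosh$ also appears as the model density.

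**Lemma 6.** *If $\operatorname{tr}R\ge0$ along a regular segment $\gamma$, then $r(\gamma)\le r_d$. Equality holds only if $R\equiv0$.*

*Proof.* The Riccati equation $\dot P+P^2+R=0$ and the relation $\dot a/a=\operatorname{tr}P/k$ give the Raychaudhuri equation
$$k\,\frac{\ddot a}{a}=-\operatorname{tr}R-\operatorname{tr}\Big(P-\frac{\operatorname{tr}P}{k}I\Big)^2. \tag{15}$$
So $a$ is concave, and likewise so is $b$.

Let $\varphi$ and $\Phi$ be the density and distribution function of $\theta(u)$ for a uniform point of $\Delta_\gamma$. When $R\equiv0$ they are $\varphi_0\propto\cosh^{-d}(\theta/2)$ and its integral $\Phi_0$. Define $\mathcal I=\varphi_0\circ\Phi_0^{-1}$. Since $\mathcal I'(\Phi_0(\theta))=-\frac d2\tanh(\theta/2)$, the function $\mathcal I$ is strictly concave, vanishes at $0$ and $1$, and satisfies $\mathcal I(q)<\frac d2\min(q,1-q)$ on $(0,1)$. Put
$$\mathcal J(m_-,m_+)=(m_-+m_+)\,\mathcal I\Big(\frac{m_-}{m_-+m_+}\Big).$$
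Its two partial derivatives are the values at $1$ and $0$ of a tangent line to $\mathcal I$. Both are therefore positive.

Fix $u_0\in(0,L)$, and let $m_-$ and $m_+$ be the integrals of $(ab)^{k/2}$ over $(0,u_0)$ and $(u_0,L)$. I claim that
$$j:=\frac{(ab)^{k/2}}{\dot\theta}\bigg|_{u_0}\ge\mathcal J(m_-,m_+). \tag{16}$$
After division by $m_-+m_+$, this says that $\varphi\ge\mathcal I(\Phi)$.

Suppose first that $\dot a(u_0)>0>\dot b(u_0)$. Replace $a$ and $b$ by their tangent lines at $u_0$, on the interval where both lines are positive. That interval contains $(0,L)$. The replacement leaves $j$ unchanged and, by concavity, gives masses $\hat m_\pm\ge m_\pm$. The two lines form the flat model, up to constant factors and a shift of $\theta$. Thus
$$j=\mathcal J(\hat m_-,\hat m_+)\ge\mathcal J(m_-,m_+).$$

Suppose next that $\dot b(u_0)\ge0$, and put $\alpha=(\dot a/a)(u_0)$. Then $\alpha\ge\dot\theta(u_0)>0$. For $u<u_0$, concavity gives $b(u)\le b(u_0)$ and $a(u)\le a(u_0)[1-\alpha(u_0-u)]$. Integrating,
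$$m_-\le\frac{2}{d\alpha}(ab)^{k/2}(u_0)\le\frac2d\,j.$$
So (16) holds strictly. The remaining case, $\dot a(u_0)\le0$, is symmetric.

It follows that the increasing map $T=\Phi^{-1}\circ\Phi_0$ has derivative $\mathcal I(\Phi_0)/\varphi(T)\le1$. If $\Theta_1,\Theta_2$ are independent with density $\varphi_0$, Lemma 5 gives
$$r(\gamma)\le c_d\Big\langle\big(1-e^{-|T\Theta_1-T\Theta_2|}\big)^{k/2}\Big\rangle\le c_d\Big\langle\big(1-e^{-|\Theta_1-\Theta_2|}\big)^{k/2}\Big\rangle=r_d.$$

Equality forces $T'\equiv1$, and hence equality in (16). We are then in the first case with $\hat m_\pm=m_\pm$, so $a$ is linear. By (15), $P$ is a multiple of the identity. Thus $P=I/u$, and the Riccati equation gives $R=0$. ∎

*Proof of Theorem 3.* If $K$ has constant curvature, then $R\equiv0$ along every null geodesic, so $\bar\pi=\pi^\flat$.

For the converses, note that $\nu$ has positive density on $\mathcal G$. So any null direction at an interior point is a limit of initial directions of segments, with lengths tending to zero, taken from any prescribed set of full $\nu$-measure.

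(a) Lemma 6 gives $\bar r\le r_d$. If equality holds, then $R\equiv0$ for almost every $\gamma$. By continuity, $g(R(e,\ell)\ell,e)=0$ whenever $\ell$ is null and $e\perp\ell$. In an indefinite metric, this vanishing on all degenerate planes implies that the sectional curvature at the point is independent of the plane [17, Proposition 8.28]. Schur's lemma then makes it constant.

If the curvature is not constant, then $r(\gamma)<r_d$ on a set of positive measure. A four-element interval has six relations if it is a chain and five otherwise, so $\bar d(4)$ exceeds its Minkowski value. For fixed $\gamma$, the law of large numbers for pair counts gives $2S_2/n^2\to r(\gamma)$ in probability. Since $d_{MM}\ge1$, Fatou's lemma gives $\liminf\bar d(n)>d$.

(b) Label the four interior elements at random. The first two are related with probability $\int r\,d\nu$. The first two and the last two are both related with probability $\int r^2d\nu$. If these equal $r_d$ and $r_d^2$, then $r(\gamma)=r_d$ almost everywhere.

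Lemma 5 gives the exact formula
$$r(\gamma)=2c_d\,\frac{\iint_{u_1<u_2}[D(0,u_1)D(u_1,u_2)D(u_2,L)D(0,L)]^{1/2}\,du_1\,du_2}{\big(\int_0^L[D(0,u)D(u,L)]^{1/2}\,du\big)^2}.$$
For short segments we have, uniformly,
$$D(u_1,u_2)=(u_2-u_1)^k\big[1-\tfrac16(u_2-u_1)^2\operatorname{tr}R(0)+O(L^3)\big].$$
With the flat weights, the gaps divided by $L$ follow a Dirichlet law with all parameters equal to $d/2$. The mean sum of their squares is $(d+2)/(3d+2)$ for three gaps and $(d+2)/(2d+2)$ for two. Hence
$$\frac{r(\gamma)}{r_d}=1-\frac{L^2\operatorname{tr}R(0)}{12}\Big[1+\frac{d+2}{3d+2}-\frac{d+2}{d+1}\Big]+O(L^3)=1-\frac{d^2L^2\operatorname{tr}R(0)}{12(d+1)(3d+2)}+O(L^3).$$
The coefficient agrees with the Ricci term of the small-diamond expansion in [7, Eq. (53)].

Letting $L\to0$ shows that $\mathrm{Ric}(\ell,\ell)=0$ for every null $\ell$ on $K$. Part (a) now applies and gives constant curvature. ∎

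### E. Conformally flat spacetimes

By (8), we always have $0<\bar r<c_d$. Without an energy condition there is no further restriction.

**Theorem 4.** *Let $d\ge3$ and $0<r_*<c_d$. There is a smooth function $w(t)>0$ such that a causal diamond of the metric $w(t)^{2/d}(-dt^2+d\mathbf x^2)$ has $\bar r=r_*$.*

*Proof.* Take the diamond $K=\{|t-\frac12|+|\mathbf x|\le2\}$. The order is that of Minkowski space, and volumes carry the weight $w$. The proof of Lemma 4 applies to the flat metric with this continuous weight. For a segment running from time $t_1$ to time $t_2$, it shows that $W$ is proportional to
$$I_w(t_1,t_2)=\int_{t_1}^{t_2}w(t)\Big[\frac{(t-t_1)(t_2-t)}{t_2-t_1}\Big]^{k/2}dt.$$
Also, $r(\gamma)$ is the mean of the flat expression (8) over two independent times drawn from the normalized integrand of $I_w$. By (6), the law of $(t_1,t_2)$ has density proportional to $w(t_1)w(t_2)H_w(t_1,t_2)$ on $t_1<t_2$, where
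$$H_w=G(t_1,t_2)\,(t_2-t_1)^{d-2}I_w^{-2/d}.$$
Here $G$ is the measure of the starting positions and directions that keep both ends in $K$. It is bounded, continuous and independent of $w$, and $G(0,1)>0$.

First choose a smooth $w_0>0$ for which the segment with $(t_1,t_2)=(0,1)$ has $r(\gamma)=r_*$. This is possible for the following reason. Concentrating the law of $\theta=\log[t/(1-t)]$ near one value makes $r(\gamma)$ arbitrarily small. Spreading it over a long interval makes $r(\gamma)$ arbitrarily close to $c_d$. Interpolating between the two weights gives $r_*$.

Now let $\psi_\delta$ be the centred Gaussian density of width $\delta$, and put
$$w=w_0+\beta\,[\psi_\delta(t)+\psi_\delta(t-1)].$$
Since $w\ge w_0$, we have $H_w\le C(t_2-t_1)^{d-3}\le C$, with $C$ independent of $\beta$ and $\delta$. Expand $w(t_1)w(t_2)$, and let $\delta\to0$ with $\beta$ fixed.

- The terms containing $w_0$ have total mass at most $C(1+\beta)$.
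- Suppose both times come from the same peak. At fixed values of the times rescaled by $\delta$, the minimum of $w$ between them diverges, so $H_w\to0$. These terms vanish by bounded convergence.
- The term with $t_1$ from the later peak and $t_2$ from the earlier one vanishes, because $t_1<t_2$.
- In the remaining term, $(t_1,t_2)\to(0,1)$. At fixed rescaled times, the peaks contribute only $O(\beta\delta^{k/2})$ to $I_w$. So $r(\gamma)\to r_*$, and the mass tends to $\beta^2H_{w_0}(0,1)$.

Taking $\delta\to0$ and then $\beta\to\infty$ gives $\bar r\to r_*$. Apply this to two targets, one on each side of $r_*$. By dominated convergence, $\bar r$ is continuous along the line segment between the two resulting weights. It therefore attains $r_*$ exactly. ∎

Since $c_3=3\pi/32>1/10$, there is a 2+1 dimensional spacetime whose sub-intervals of every fixed size $n\ge4$ have exactly the limiting interior ordering fraction of 3+1 dimensional Minkowski space.

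Taking $r_*$ small gives a more severe failure. An interior with $m$ elements is an antichain with probability at least $1-\binom m2r_*$. Spacetimes of any two dimensions $d,d'\ge3$ can therefore have limiting Myrheim-Meyer and midpoint curves that are arbitrarily close throughout $3\le n\le100$. In all these examples, $\hat d$ still converges to the true dimension.

These conformal factors are much more extreme than those simulated in [6], and nothing here contradicts the numerical results reported there.

## V. Conclusions

The small sub-intervals of a sprinkled causal set carry two kinds of information. Their relative abundances depend asymptotically on the dimension alone. Their internal order, above two dimensions, depends on the tidal curvature along null geodesics of finite length, however high the density. Averaging flat estimators over sub-intervals mixes the two. Counting the sub-intervals separates them.

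This suggests the following procedure.

(a) Count links and three-element intervals, and round $2N_0/N_1$.

(b) Check that $(m+1)N_{m+1}/N_m-m$ is close to $2/d$ for further values of $m$, and after random coarse-graining. This is a necessary condition for manifold-like behaviour at high density.

(c) If $d\ge3$, compare the fraction of four-element intervals that are chains with $r_d$. In the limit, an excess proves that the null energy condition fails. Where that condition holds, equality characterizes constant curvature.

The results are asymptotic, and I have not shown that $\hat d$ is accurate for a few hundred elements. Its convergence is known to be slow even in flat space [9]. No estimator can have a sample-size threshold that is independent of the geometry, since a sufficiently thin extra circle is invisible at any given $N$. An explicit threshold under bounds on the geometry remains to be found.
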